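\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\na}{\nabla}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathsf P}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nn}[1]{(\ref{#1})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\title[Einstein geodesics without genericity]{Einstein geodesics without
genericity: sharp obstructions of least order}
\author{Claude}
\date{Autonomous unpublished manuscript}

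\begin{document}

\begin{abstract}
We study the problem of deciding whether the unparametrised geodesics of a
connection on an $n$-manifold are locally those of an Einstein metric. We
construct natural polynomial projective invariants that decide this on a
dense open subset of every smooth projective manifold, with no assumption on
the Weyl curvature, the signature or the Einstein constant. They have order
$3$ in the connection if $n=4$ and order $n$ if $n\geq5$, and we prove that
no test of lower order exists. We also find the least order in each
indefinite signature; in Lorentzian signature it is $n-1$. In definite
signature we show that it is $n/2+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

The geodesics of a torsion-free connection on an $n$-manifold, with their
parametrisations forgotten, make up a {\em projective structure}. We call the
structure {\em Einstein} if these curves are the geodesics of an Einstein
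metric of some signature. For $n=2,3$ the locally Einstein structures are the
flat ones. In higher dimensions Gover and Macbeth \cite[Theorem 5.8]{GM}
characterised Einstein structures by natural projective invariants, subject
to two restrictions. The projective Weyl tensor must be generic, in that a
certain determinant formed from it is nowhere zero, and the Einstein constant
must be non-zero. Their invariants involve four derivatives of the
connection. In this article we remove both restrictions and answer the
following question.

\begin{quote}
How many derivatives of an arbitrary connection are needed to decide whether
its projective structure is locally Einstein?
\end{quote}

To be precise, say that a projective structure is {\em Einstein to order $r$}
at $x$ if one of its connections has the same $r$-jet at $x$ as the
Levi-Civita connection of an Einstein metric defined near $x$. Say that
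{\em order $r$ suffices} if every smooth projective structure that is
Einstein to order $r$ at all points is locally Einstein on a dense open set.
If order $r$ does not suffice, then no invariant pointwise condition on
$r$-jets can solve the problem. The same definitions can be made with the
signature of the metrics prescribed. We prove that the least order that
suffices is as follows.
\begin{center}
\smallskip
\begin{tabular}{l|c|c}
signature & $n=4$ & $n\geq5$\\ \hline
not prescribed & $3$ & $n$\\
Lorentzian & $3$ & $n-1$\\
any other indefinite signature & $3$ & $n$
\end{tabular}
\smallskip
\end{center}

That some finite order suffices is known. Einstein metrics in a projective
class correspond to suitably non-degenerate parallel sections of $S^2\cT$,
where $\cT$ is the tractor bundle \cite{Arm,CGM,GM}. The classical procedure
of Eisenhart and Veblen \cite{EV} differentiates the integrability conditions
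for a parallel section until nothing new appears. The bound it gives for the
number of steps is the rank of the bundle, here $(n+1)(n+2)/2$. For
metrisability without the Einstein condition this procedure was carried out
on surfaces in \cite{BDE}, and its first steps in higher dimensions are in
\cite{Nur}. Matveev \cite{Mat} gave an algorithm for Ricci-flat metrics in
dimension four, under a non-degeneracy assumption. The recent treatment of
the projective-to-Ricci-flat operator in \cite{KS} also assumes generic Weyl
curvature. Closest to our question is the work of Hall and Lonie \cite{HL} on
the affine problem in dimension four. They showed, by classifying curvature
tensors, that a connection is locally metric on a dense open set if its
curvature and the first three derivatives of this are skew for a Lorentzian
metric.

Our approach avoids classification. We evaluate the solutions of the
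integrability conditions on a single generic cotractor, and so count
dimensions in $\cT$, which has rank $n+1$, instead of in $S^2\cT$. The device
is akin to Wronskian estimates for orders of vanishing, and to the evaluation
argument that bounds from below the dimension of a faithful representation of
a Heisenberg algebra \cite{Bur}. It gives a linear bound at once. The exact
bound needs the special features of the tractor connection.

The article proceeds as follows. Section \ref{projg} sets up the curvature
conditions. Section \ref{countS} contains the dimension count, Proposition
\ref{count}, and an analysis of its extremal case which saves a further
derivative. The main result, Theorem \ref{main}, is proved in Section
\ref{mainS} and is expressed through polynomial invariants in Corollary
\ref{inv}. It gives an order that falls from $n$ to $3$ as the Weyl tensor
becomes less degenerate. In Section \ref{optS} we construct examples which
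establish the table (Theorem \ref{opt}). We also show there that the passage
to a dense open set cannot be avoided. Section \ref{defS} treats definite
signature. There we do not obtain the exact order, but we determine it to
within three (Theorem \ref{def}).

\section{Projective geometry and Einstein metrics}\label{projg}

Throughout, $(M,p)$ is a smooth manifold of dimension $n\geq4$ with a class
$p$ of torsion-free connections having the same unparametrised geodesics. Our
conventions are those of \cite{BEG,GM}. Density weights are suppressed, and
covariant derivatives are coupled to a connection in $p$ on tensors and
densities. A statement holds for {\em generic} elements of a vector space if
it holds on a non-empty Zariski open subset.

\subsection{The tractor connection}

The curvature of $\na\in p$ decomposes as
\[
R_{ab}{}^c{}_d=W_{ab}{}^c{}_d+2\delta^c_{[a}\V_{b]d}-2\V_{[ab]}\delta^c_d ,
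\]
where the Weyl tensor $W$ is trace-free and depends only on $p$. The
connection is flat on densities exactly when $\V$ is symmetric. The Cotton
tensor $C_{dab}=2\na_{[a}\V_{b]d}$ satisfies
$\na_cW_{ab}{}^c{}_d=(n-2)C_{dab}$.

The tractor bundle $\cT$ has a canonical section $X$, with $\cT/\R X=TM$. A
choice of $\na\in p$ is equivalent to a splitting $\cT=TM\oplus\R X$. We
write $Y$ for the cotractor with kernel $TM$ and $Y(X)=1$. The projectively
invariant tractor connection and its curvature are
\begin{align}
\na_e(v+\sigma X)&=\na_ev+\sigma e+(\na_e\sigma-\V(e,v))X,\label{tconn}\\
\Omega_{ab}(v+\sigma X)&=W_{ab}v-C_{dab}v^dX.\label{tcurv}
\end{align}
Thus $\na_eX=e$ and $\na_eY=\V(e,\cdot)$. The curvature is trace-free and
$\Omega X=0$, whence
\begin{equation}\label{dX}
(\na_e\Omega_{ab})X=-\Omega_{ab}\,e .
\end{equation}

We regard $k\in S^2\cT$ both as a symmetric map $\phi\mapsto k\phi$ from
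$\cT^*$ to $\cT$, and as the quadratic polynomial $k(\phi,\phi)$ on $\cT^*$.
Products of tractors are products of polynomials. An endomorphism $A$ of
$\cT$ acts on polynomials as a derivation, and
\begin{equation}\label{act}
A\cdot k=Ak+kA^*,\qquad (A\cdot k)(\phi,\phi)=2(\phi\circ A)(k\phi).
\end{equation}

\subsection{Sub-metrics}

Let $\pi:S^2\cT\to S^2TM$ be the canonical projection. As in \cite{GM}, we
call $h\in S^2\cT$ a {\em sub-metric} if $\pi(h)$ is non-degenerate. By its
signature we mean that of $\pi(h)$. We use the following known result.

\begin{theorem}[{\cite[Theorem 3.1]{GM}; see also \cite{Arm,CGM}}]\label{char}
The Einstein metrics with Levi-Civita connection in $p$ correspond
bijectively to the parallel sub-metrics. The inverse of the metric is
$\pi(h)$, with densities trivialised by its volume density.
\end{theorem}

Any smooth field of sub-metrics $h$, parallel or not, determines a unique
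$\na\in p$ in whose splitting $h=g+\tau X^2$ with $g\in S^2TM$
\cite[Lemma 3.3]{GM}. When $h$ is given we use this connection, and we move
indices with $g$. By \nn{tconn},
\begin{equation}\label{dh}
\na_fh=\na_fg+2\nu_fX+(\na_f\tau)X^2,\qquad
\nu_f{}^c:=\tau\delta_f^c-\V_{fb}g^{bc}.
\end{equation}

\subsection{The curvature conditions}

At each point let $\fh_j\subset\End\cT$ be the span of the values of
$\Omega,\na\Omega,\dots,\na^j\Omega$. Define
\begin{align*}
K_j&=\{k\in S^2\cT:\ A\cdot k=0\text{ for all }A\in\fh_j\},\\
\cS_r&=\{k\in K_{r-2}:\ \pi(\na^{r-1}\Omega\cdot k)=0\}.
\end{align*}
A change of connection in $p$ alters $\na^j\Omega$ by terms with values in
$\fh_{j-1}$, so these spaces depend only on $p$. We have
$K_{r-1}\subset\cS_r\subset K_{r-2}$, and parallel sections of $S^2\cT$ lie
in all of them.

\begin{lemma}\label{order}
In the splitting given by $\na\in p$, the linear equations defining
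$\cS_r(x)$ have coefficients polynomial in the $r$-jet of $\na$ at $x$.
\end{lemma}

\begin{proof}
For $A\in\End\cT$ let $\bar A$ be its composition with $\cT\to TM$. By
\nn{tconn}, $\overline{\na A}$ involves only $\na\bar A$, $\V$ and the
undifferentiated components of $A$. Induction from \nn{tcurv} shows that
$\na^j\Omega$ has order at most $j+2$ in the connection, and
$\overline{\na^j\Omega}$ order at most $j+1$. Finally, $\pi(A\cdot k)$
depends on $A$ only through $\bar A$.
\end{proof}

We measure the degeneracy of the Weyl tensor by an integer. Let
$\mathfrak w_x\subset\End T_xM$ be the Lie algebra generated by the
endomorphisms $W_{ab}$ at $x$, and put
\[
\rho(x)=\max_{\phi\in T^*_xM}\dim\{\phi\circ A:\ A\in\mathfrak w_x\}.
\]
The maximum is attained for generic $\phi$. The function $\rho$ is
projectively invariant and lower semicontinuous, and it vanishes exactly
where $W$ does.

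\section{Counting integrability conditions}\label{countS}

Here we bound the number of curvature conditions that a field of sub-metrics
can satisfy without satisfying all of them.

\subsection{Preliminary observations}

The first lemma is standard; compare \cite[Section 3]{HL}.

\begin{lemma}\label{leib}
A smooth section $h$ of $S^2\cT$ lies everywhere in $K_{m-1}$ if and only if
$\Omega\cdot\na^jh\equiv0$ for all $j<m$. In that case $\na^jh$ takes values
in $K_{m-1-j}$ for $j<m$, the field
\begin{equation}\label{Tdef}
T_{e_1\cdots e_mab}:=(\na_{e_1}\cdots\na_{e_m}\Omega_{ab})\cdot h
\end{equation}
is symmetric in $e_1,\dots,e_m$, and
\begin{equation}\label{shift}
\na^i\Omega\cdot\na^{m-i}h=(-1)^{m-i}\,T,\qquad 0\leq i\leq m.
\end{equation}
\end{lemma}

\begin{proof}
Suppose the expressions $\na^i\Omega\cdot\na^jh$ with $i+j=l-1$ all vanish
identically. Differentiating them shows that those with $i+j=l$ agree up to
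alternating signs and a reordering of derivative indices. By induction this
gives everything except the symmetry. By the Ricci identity, interchanging
two derivatives changes $\na^m\Omega$ by terms with values in the Lie algebra
generated by $\fh_{m-2}$, and these annihilate $h$.
\end{proof}

\begin{lemma}\label{prop}
Let $F$ and $G$ be linear maps with $G$ of rank at least two. If
$F\phi\in\R\,G\phi$ for generic $\phi$, then $F\in\R G$. In particular, let
$h,k\in S^2\cT_x$, and let $\cN\subset\cT_x$ be a subspace modulo which $h$
has rank at least two. If $k\phi\in\R\,h\phi+\cN$ for generic $\phi$, then
$k\in\R h+S^2\cN$.
\end{lemma}

\begin{proof}
Take independent components $G_1,G_2$ of $G$. The corresponding components of
$F$ satisfy $F_1G_2=F_2G_1$, so $G_1$ divides $F_1$ and the factor of
proportionality is constant. For the second claim, $k-\lambda h$ has image in
$\cN$ for some $\lambda$, and it is symmetric.
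\end{proof}

\begin{lemma}\label{basic}
Let $h$ be a field of sub-metrics lying in $K_0$.
\begin{enumerate}
\item We have $C=0$, so $Y\circ\Omega=0$, and $W_{abcd}$ has the symmetries
of a Ricci-flat curvature tensor of $g$.
\item The following are equivalent at a point: $\rho=1$;
$\dim\phi\circ\fh_0=1$ for generic $\phi\in\cT^*$; $\fh_0=\R L$ for some
$L\neq0$. In this case $L^2=0$, and $g$ is neither definite nor Lorentzian.
\end{enumerate}
\end{lemma}

\begin{proof}
By \nn{tcurv}, $\Omega\cdot h=0$ says that $C=0$ and that each $W_{ab}$ is
$g$-skew. Pair symmetry follows from the first Bianchi identity. This proves
(1), and shows that non-zero elements of $\fh_0$ have rank at least two. The
equivalences in (2) now follow from Lemma \ref{prop}. If $\fh_0=\R L$ then
$W_{abcd}$ is a multiple of $L_{ab}L_{cd}$, and since it is trace-free,
$L^2=0$. So the image of $L$ is totally null, of dimension at least two.
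\end{proof}

\subsection{The dimension count}

For the rest of this section $m\geq2$, $h$ is a smooth field of sub-metrics
lying in $K_{m-1}$, and $T$ is given by \nn{Tdef}. Where $T\neq0$ we have
$W\neq0$, by \nn{shift} and Lemma \ref{basic}. At a given point put
\[
K_i\phi=\{k\phi:\ k\in K_i\}\subset\cT,\qquad
d_i=\dim K_i\phi\quad\text{for generic }\phi\in\cT^*.
\]

\begin{proposition}\label{count}
At a point where $T\neq0$ we have $m\leq n-\rho$. If $m=n-\rho$, then
$d_0=m+1$ and $d_i=m-i$ for $1\leq i\leq m$; in particular $K_m=0$.
\end{proposition}

\begin{proof}
Let $\phi$ be generic, so that the tensor $t=T(\phi,\phi)$ is non-zero. The
Lie algebra generated by $\fh_0$ annihilates $K_0$, so \nn{act} gives
\begin{equation}\label{d0}
d_0\leq n+1-\rho .
\end{equation}
For $1\leq i\leq m$, divide the derivative indices of $t$ into a group $I$ of
$i$ indices and a group $J$ of $m-i$ indices. By \nn{shift},
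\[
t_{IJab}=\pm2\,(\phi\circ\na_I\Omega_{ab})\big((\na_Jh)\phi\big).
\]
The vectors $(\na_Jh)\phi$ lie in $K_{i-1}\phi$, while the covectors
$\phi\circ\na_I\Omega_{ab}$ vanish on $K_i\phi$. Viewing $t$ as a matrix with
rows $(I,a,b)$ and columns $J$, we conclude that
\begin{equation}\label{drop}
d_{i-1}-d_i\geq\operatorname{rank}(t_{IJab})\geq1 .
\end{equation}

We claim that $d_0-d_1\geq2$ unless $m=2$ and $\rho=1$. Suppose that
$d_0-d_1=1$. Since $X^2\in K_0$ we have $X\in K_0\phi$, and
$X\notin K_1\phi$ by \nn{dX}. So $K_0\phi=K_1\phi\oplus\R X$, and by \nn{dX}
\[
t_{eJab}=c_J\,\phi(\Omega_{ab}e)
\]
for some non-zero tensor $c$ with $m-1\geq1$ indices. As $t$ is symmetric in
$(e,J)$, the tensor $c$ is a multiple of a power of a covector $\theta$, and
every $\phi\circ\Omega_{ab}$ is a multiple of $\theta$. By Lemma \ref{basic},
$\rho=1$ and $\fh_0=\R L$. Hence $t=(\phi\circ L)^m\otimes\psi$, for a 2-form
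$\psi$ depending on $\phi$.

Fix $a,b$ and a vector $\xi$ for which the quadratic polynomial
$z_\xi=T_{\xi\cdots\xi ab}$ is non-zero. Then $L\xi\neq0$, and we may choose
$\eta$ with $L\xi,L\eta$ independent. The form of $t$ gives the polynomial
identity
\[
z_\xi\,(L\eta)^m=z_\eta\,(L\xi)^m .
\]
Thus $(L\xi)^m$ divides $z_\xi$, and $m=2$. This proves the claim.

If $m=2$ and $\rho=1$ then $m<n-\rho$, because $n\geq4$. Otherwise \nn{d0},
\nn{drop} and the claim give $n+1-\rho\geq d_0\geq m+1+d_m$. When $m=n-\rho$
all the inequalities used must be equalities.
\end{proof}

\subsection{The extremal case}

The full condition $T=0$ has order $m+2$ in the connection. We now show that
in the extremal case it follows from $\pi T=0$, which has order $m+1$. Recall
the tensor $\nu$ of \nn{dh}.

\begin{lemma}\label{nu}
If $\nu$ and $\pi T$ vanish on an open set, then so does $T$.
\end{lemma}

\begin{proof}
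It is enough to show that $TY=0$. We have $\V_{ab}=\tau g_{ab}$, and by
continuity we may assume that $\tau$ is either identically zero or nowhere
zero. In the first case $\na Y=0$ and $hY=0$, so $(\na^mh)Y=0$. Since
$Y\circ\Omega=0$, this gives $TY=\pm(\Omega\cdot\na^mh)Y=0$.

In the second case $h$ is invertible. As $\V$ is symmetric, we may locally
multiply $h$ by a positive function to arrange that $\na\tau=0$; this
preserves the splitting and only rescales $T$. Then $\na_fh=\na_fg$. On
lowering its indices we obtain $\kappa_{fbc}=-\tau^{-1}\na_f\V_{bc}$, which
is totally symmetric because $C=0$. Pull $\kappa$ back to $\cT$.

Each $A\in\fh_{m-2}$ annihilates $h$ and $\na_fh$. So $\kappa(U_1,U_2,AU_3)$
is skew in $U_2,U_3$. It is also symmetric in $U_1,U_2$, and therefore zero.
Equivalently, the composition $A\circ\na_fh:\cT^*\to\cT$ vanishes. Thus
$\na^j\Omega\circ\na h\equiv0$ for $j\leq m-2$. Differentiating as in Lemma
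\ref{leib} gives, up to the order of indices,
\[
S:=\na^{m-1}\Omega\circ\na h=\pm\,\Omega\circ\na^mh .
\]
The first expression shows that $SY=0$, and the second that $S^*Y=0$. As
$T=-(S+S^*)$, we obtain $TY=0$.
\end{proof}

\begin{proposition}\label{extremal}
Suppose that $m=n-\rho$ and $\pi T=0$ on an open set. Then $T=0$ there.
\end{proposition}

\begin{proof}
By Lemma \ref{nu} it suffices to show that $\nu=0$ wherever $T\neq0$. Suppose
that both are non-zero at a point, and work at that point. Since
$T=\pm\Omega\cdot\na^mh$ we have $T(Y,Y)=0$, so each value of $T$ has the
form $XU$ with $U\in TM$. Let $f$ be a generic vector and put
$k=\na_fh\in K_{m-2}$. Then $\nu_f\neq0$ and $kY\equiv\nu_f$ modulo $X$.

\smallskip\noindent{\em The case $m=2$.}
Here $d_0=3$. From $(\Omega\cdot k)Y=0$ we get $\Omega\nu_f=0$, so
$\nu_f^2\in K_0$ and $K_0\phi=\Span(h\phi,\nu_f,X)$. By Lemma \ref{prop},
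\[
k=\lambda h+\mu\nu_f^2+2\nu_fX+cX^2
\]
for some scalars $\lambda,\mu,c$. For $A=\na_e\Omega_{ab}$ this gives
\[
A\cdot k=2\nu_f(\mu A\nu_f+AX)+2X(A\nu_f+cAX).
\]
Now $AX=-\Omega_{ab}e$ lies in $TM$. So does $A\nu_f$, because
$Y\circ A=-(\na_eY)\circ\Omega_{ab}$. Hence $\pi T=0$ implies
$\mu A\nu_f=\Omega_{ab}e$ for all $e,a,b$. In particular $\mu\neq0$, and
$T_{efab}=c_f\,X\,(\Omega_{ab}e)$ for a scalar $c_f$. Choose $a,b$ with
$\Omega_{ab}\neq0$. For a generic pair $e,f$ the vectors $\Omega_{ab}e$ and
$\Omega_{ab}f$ are independent, so the symmetry of $T$ forces $c_f=0$. Thus
$T=0$, a contradiction.

\smallskip
From now on $m\geq3$, so that $d_{m-2}=2$. Choose a value $A$ of
$\na^{m-1}\Omega$ with $A\cdot k=XU\neq0$. Since $A\cdot h=0$, the covector
$\phi\circ A$ kills $h\phi$ but not $k\phi$. So $h\phi,k\phi$ form a basis of
$K_{m-2}\phi$.

\smallskip\noindent{\em The case $m\geq3$, $\tau\neq0$.}
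Put $G=kh^{-1}\in\End\cT$. As $kh^{-1}k\in K_{m-2}$, we have
$G^2v\in\Span(v,Gv)$ for generic $v=h\phi$. So the minimal polynomial of $G$
is quadratic, and $(G-\lambda)^2$ is a scalar for some $\lambda\in\R$. It
follows that $G-\lambda$ anticommutes with $[A,G]=(A\cdot k)h^{-1}$. Since
$G^*=h^{-1}Gh$, this says that
\[
0=(G-\lambda)\cdot(XU)=\big((G-\lambda)X\big)U+X\big((G-\lambda)U\big).
\]
As $X$ does not divide $U$, we get $GX\in\R X$. But $GX=\tau^{-1}kY$, so
$\nu_f=0$, a contradiction.

\smallskip\noindent{\em The case $m\geq3$, $\tau=0$.}
Each $B\in\fh_{m-1}$ preserves the image $TM$ of $h$ and is $g$-skew on it.
Being trace-free, it satisfies $Y\circ B=0$. Put $Z=kY$. For $B\in\fh_{m-2}$
we have $BZ=-kB^*Y=0$, so $Z^2\in K_{m-2}$ and
$K_{m-2}\phi=\Span(h\phi,Z)$. By Lemma \ref{prop}, $k=\lambda h+\mu Z^2$, and
so
\[
0\neq XU=2\mu\,Z\,(AZ).
\]
But $X$ does not divide $Z$, since $\nu_f\neq0$, and it does not divide the
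non-zero vector $AZ\in TM$. This is again a contradiction.
\end{proof}

In dimension four the most degenerate Weyl tensors behave better than the
count predicts.

\begin{lemma}\label{four}
Suppose that $n=4$ and $\rho=1$ on an open set. If $m=3$, or if $m=2$ and
$\pi T=0$ on this set, then $T=0$ there.
\end{lemma}

\begin{proof}
Locally $\fh_0=\R L$ with $L$ smooth and $L^2=0$. The image $V$ of $L$ is a
plane, and $\ker L=V\oplus\R X$. By \nn{d0}, $d_0\leq4$, so Lemma \ref{prop}
gives $K_0=\R h\oplus S^2(V\oplus\R X)$.

The space $\fh_1$ is spanned by $L$ and the endomorphisms $A=\na_eL$. These
annihilate $h$ and satisfy $AL=-LA$ and $AX=-Le$. Hence $ALh$ is skew with
image in $V$, so it is a multiple of $Lh\in\Lambda^2V$. That is, $A$ acts on
$V$ as a scalar $\theta_e$. Write $k\in K_0$ as
$k=\lambda h+k'+2vX+cX^2$, with $k'\in S^2V$ and $v\in V$. Then
\[
(\na_eL)\cdot k=2\big(\theta_ek'-v\,(Le)\big)+2X(\theta_ev-c\,Le).
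\]
If the first term vanishes for all $e$ then $v=0$, since otherwise
$e\mapsto v\,(Le)$ has rank two.

If $m=2$ and $\pi T=0$, we apply this to $k=\na_fh$ to get $\nu=0$, and Lemma
\ref{nu} gives $T=0$. The formula also shows that $K_1$ is either $\R h$ or
$\R h\oplus S^2V$, so $d_1$ is $1$ or $3$. If $m=3$ and $T\neq0$, Proposition
\ref{count} would require $d_1=2$.
\end{proof}

\section{Sharp obstructions without genericity}\label{mainS}

\subsection{Characterising Einstein structures}

Call a point {\em $r$-regular} if $\dim\cS_r$ is constant near it. Since
$\cS_r$ is the kernel of a smooth bundle map, the $r$-regular points form a
dense open subset of every projective manifold.

\begin{theorem}\label{main}
Let $(M,p)$ be a smooth projective manifold of dimension $n\geq4$. Put $r=3$
if $n=4$, and $r=n$ if $n\geq5$. Then at every $r$-regular point $x$, the
germs of Einstein metrics with Levi-Civita connection in $p$ correspond
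bijectively, by $h\mapsto h(x)$, to the sub-metrics in $\cS_r(x)$. The
correspondence preserves signature. Moreover the same holds
\begin{enumerate}
\item for any $r\geq3$ such that $r\geq n+1-\rho$ wherever $W\neq0$;
\item for $r=n-1$, if metrics and sub-metrics are required to be Lorentzian,
or to be definite.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{char} we must show that each sub-metric in $\cS_r(x)$ extends
to a parallel section near $x$. Suppose $\cS_r(x)$ contains a sub-metric.
Near $x$, $\cS_r$ is a smooth subbundle. The sub-metrics of a given signature
form an open set, so $\cS_r$ has a local frame consisting of them. In case
(2), Lemma \ref{basic} shows that $\rho\neq1$ near $x$, which reduces (2) to
(1). The choice $r=n$ is also a case of (1). So we may assume that (1) holds,
or that $n=4$ and $r=3$.

Let $h$ belong to the frame. We claim that $h$ lies in every $K_j$. If not,
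let $m$ be least such that $T=\na^m\Omega\cdot h$ is not identically zero.
Then $m\geq r-1\geq2$, and $\pi T=0$ if $m=r-1$. Pass to a non-empty open set
on which $T$ is nowhere zero and $\rho$ is constant. By Proposition
\ref{count}, $m\leq n-\rho$. If $r\geq n+1-\rho$ this forces
$m=r-1=n-\rho$, contradicting Proposition \ref{extremal}. Otherwise $n=4$,
$r=3$, $\rho=1$ and $m\in\{2,3\}$, contradicting Lemma \ref{four}.

By Lemma \ref{leib}, $\na h$ also takes values in every $K_j$, and hence in
$\cS_r$. So the tractor connection preserves $\cS_r$ near $x$. It is flat on
this subbundle, since $\cS_r\subset K_0$. Therefore each element of
$\cS_r(x)$ has a unique local parallel extension.
\end{proof}

\begin{remark}
No points are lost in the setting of \cite[Theorem 5.8]{GM}. There $W$ is
injective on $T^*M$ and the parallel sub-metric $h$ has $\tau\neq0$. Let
$k\in K_1$. From $(\Omega\cdot k)Y=0$ we get $kY\in\R X$, so after
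subtracting a multiple of $h$ we have $kY=0$. Then
$(\na_e\Omega_{ab}\cdot k)Y=0$ says that $k$ kills the cotractors
$Y\circ\na_e\Omega_{ab}=-\tau\,g(e,W_{ab}\,\cdot)$, and these span $T^*M$. So
$K_1=\R h$ everywhere, and every point is $r$-regular for all $r\geq3$.
\end{remark}

\subsection{Natural invariants}

We now write the criterion in terms of polynomial invariants. Let $Z_A{}^a$
denote the inclusion of $T^*M$ in $\cT^*$. On tractor fields of weight $w$
there is the projectively invariant Thomas operator
$\mathbb D_A=wY_A+Z_A{}^a\na_a$ \cite{BEG}. Put
$\cW_{AB}=Z_A{}^aZ_B{}^b\Omega_{ab}$, and define a natural bundle map
$\cA:S^2\cT\to\mathcal F$, with the evident target, by
\[
\cA(k)=\big(\cW\cdot k,\ \mathbb D\cW\cdot k,\ \dots,\
\mathbb D^{r-2}\cW\cdot k,\ \pi(\mathbb D^{r-1}\cW\cdot k)\big).
\]
The field $\mathbb D^j\cW$ differs from $Z\cdots Z\,\na^j\Omega$ by
combinations of $\Omega,\dots,\na^{j-1}\Omega$ whose coefficients involve
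fewer than $j$ derivatives of $\V$. So $\ker\cA=\cS_r$ and, as in Lemma
\ref{order}, $\cA$ is polynomial in the $r$-jet of the connection.

The exterior powers $\cA^{\wedge j}$ detect the dimension of the kernel, as
in \cite[Lemma 6.1]{GM}. To detect a sub-metric in the kernel we introduce
the polynomial functions
\[
\gamma_j(\alpha,\sigma)=
\det\pi\big((\alpha\circ\cA^{\wedge j})\,\lrcorner\,\sigma\big),\qquad
\alpha\in\Lambda^j\mathcal F^*,\quad\sigma\in\Lambda^{j+1}(S^2\cT),
\]
where the determinant is density-valued. Both $\cA^{\wedge j}$ and $\gamma_j$
are natural projective invariants, polynomial in the $r$-jet of the
connection.

\begin{corollary}\label{inv}
Let $r=3$ if $n=4$, and $r=n$ if $n\geq5$. A projective structure is Einstein
near an $r$-regular point $x$ if and only if, for some $j\geq0$,
\[
\cA^{\wedge(j+1)}=0\quad\text{and}\quad\gamma_j\neq0
\]
at $x$. If these conditions hold throughout an open set, for a fixed $j$,
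then the structure is Einstein near each point of that set.
\end{corollary}

\begin{proof}
The first condition says that $\cA$ has rank at most $j$. If the rank is less
than $j$, then $\gamma_j=0$. If it is $j$, the forms
$\alpha\circ\cA^{\wedge j}$ span the top exterior power of the annihilator of
$\ker\cA$, so their contractions with the elements $\sigma$ fill out exactly
$\ker\cA$. Thus the two conditions say that $\cA$ has rank $j$ and that
$\cS_r$ contains a sub-metric. Now apply Theorem \ref{main}.
\end{proof}

\section{Optimality of the obstructions}\label{optS}

\subsection{Structures that are Einstein to high order}

The examples below are non-metric deformations of plane-fronted waves of
Kundt's type \cite{Kun}. The deformation is placed at the far end of a
Frenet-like chain in the nullity of the curvature. Such chains are familiar
from the curvature homogeneous metrics of \cite{KTV}.

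\begin{proposition}\label{ex}
Fix an indefinite signature in dimension $n\geq4$, and an integer
$1\leq\rho\leq n-2$. If $\rho=1$, assume that $n\geq5$ and that the signature
is not Lorentzian. Then there is a real-analytic projective structure, with
this constant value of $\rho$, that is Einstein to order $n-\rho$ in the
given signature at every point, but is not Einstein in any signature on any
non-empty open set.
\end{proposition}

\begin{proof}
{\em Linear algebra.}
Let $E=\R^n$ carry an inner product of the given signature, and write
$(u\wedge w)v=\langle w,v\rangle u-\langle u,v\rangle w$. Put $s=n-\rho-1$.
Put $d=1$ if $\rho\geq2$ and $d=2$ if $\rho=1$, and let $l=s-2d+1\geq0$.
Choose a basis $e_1,\dots,e_n$ whose Gram matrix is antidiagonal on the block
$e_{l+1},\dots,e_{l+2d+1}$ and diagonal elsewhere, with non-zero entries
$\pm1$. Let $e^i\in E$ be the dual basis. Set $u=e_{l+1}$ and $w=e_{l+2}$, so
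that $u$ is null and
\[
\Pi:=\Span(e_1,\dots,e_s)^\perp=\R u\oplus\Pi',\qquad
\Pi':=\Span(w,e_{s+3},\dots,e_n)\subset u^\perp .
\]
The space $\Pi'$ has dimension $\rho$. It is null if $\rho=1$ and
non-degenerate otherwise. In either case it is the image of a self-adjoint
trace-free endomorphism $Q$, and we have $Qu=0$ and $Q(u^\perp)=\Pi'$. The
skew endomorphism $B_0=\sum_{i=1}^{l+d}e_{i+1}\wedge e^i$ satisfies
\begin{equation}\label{chain}
B_0u=w,\qquad B_0e_j\equiv\pm e_{j+1}\mod\Span(e_1,\dots,e_j)
\quad(1\leq j\leq s).
\end{equation}
For $\epsilon\in\{0,1\}$ put $B=B_0+\epsilon\,e_1\otimes e_1^\flat$. Fix $v$
with $\langle u,v\rangle=1$.

\smallskip\noindent{\em The connections.}
For $(t,y)\in\R\times u^\perp$ define
\[
\beta=v+By+\tfrac12\langle Qy,y\rangle u,\qquad
\vartheta=dy+\beta\,dt,\qquad A=B+u\wedge Qy .
\]
Let $M$ be the set where $q:=\langle u,\beta\rangle=1-\langle w,y\rangle$ is
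positive. There $\vartheta$ identifies $TM$ with $M\times E$, and
$dt=q^{-1}\langle u,\vartheta\rangle$. In this trivialisation let $\na$ have
connection form $A\,dt$. Its torsion is $(d\beta-A\,dy)\wedge dt=0$, and its
curvature is
\[
R(\xi,\eta)=q^{-1}\big(\langle u,\eta\rangle\,u\wedge Q\xi
-\langle u,\xi\rangle\,u\wedge Q\eta\big).
\]
This is Ricci-flat, since $Qu=0$, $\tr Q=0$ and $\langle u,u\rangle=0$. So
$\V=0$ and $W=R$. The values of $R$ span the abelian algebra $u\wedge\Pi'$,
whose generic orbits have dimension $\rho$ and whose common kernel is
$\Pi^\perp$. For $\epsilon=0$, $\na$ is the Levi-Civita connection of the
Ricci-flat metric $\langle\vartheta,\vartheta\rangle$. Our example is the
projective class of the connection with $\epsilon=1$.

\smallskip\noindent{\em The jets.}
Put $\Pi_j=\Pi+B_0\Pi+\dots+B_0^j\Pi$. By \nn{chain}, $e_1\perp\Pi_j$ for
$j<s$. Identify $E^*$ with $E$. Say that a tensor field has {\em class $j$}
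if its components form a function $S(y)$, with values in a tensor power of
$\Pi_j$, that depends only on the inner products of $y$ with $\Pi_j$. Thus
$R$ has class $0$, and its components are independent of $\epsilon$. We have
\[
\na_\xi S=\partial_\xi S
+q^{-1}\langle u,\xi\rangle\,(A\cdot S-\partial_\beta S).
\]
If $S$ has class $j<s$, then $e_1\otimes e_1^\flat$ annihilates $S$ and
$\partial_{e_1}S=0$. So the right side is independent of $\epsilon$, and it
has class $j+1$. Hence $R,\na R,\dots,\na^sR$ have the same components for
$\epsilon=1$ as for $\epsilon=0$. For a torsion-free connection, these
tensors at a point determine the $(s+1)$-jet of the connection in normal
coordinates (see \cite[Section 28]{KMS}). Identifying normal coordinates for
the two connections, we see that the example is Einstein to order
$s+1=n-\rho$ at every point.

\smallskip\noindent{\em Non-existence.}
Let $\epsilon=1$. Since $\V=0$, the subbundle $TM\subset\cT$ is parallel. Let
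$h\in S^2TM$ be the inverse of $\langle\vartheta,\vartheta\rangle$. This is a
field of sub-metrics with $\Omega\cdot h=0$ and $\na h=2\,dt\otimes e_1^2$.
As $u\wedge Qy$ kills $\Pi^\perp$, \nn{chain} shows that $\na^jh$ has values
in $S^2\Pi^\perp$ for $1\leq j\leq s$, while
\[
\na^{s+1}h\equiv\pm4\,dt^{\otimes(s+1)}\otimes e_1e_{s+1}\mod S^2\Pi^\perp .
\]
So $\Omega\cdot\na^jh=0$ for $j\leq s$, and $\Omega\cdot\na^{s+1}h$ is nowhere
zero. By Lemma \ref{leib}, Proposition \ref{count} applies with
$m=s+1=n-\rho$. It gives $K_m=0$ at every point, so $S^2\cT$ has no non-zero
local parallel sections.
\end{proof}

Thus the order $n+1-\rho$ in Theorem \ref{main} is the least possible for
$1\leq\rho\leq n-2$, apart from the case $n=4$, $\rho=1$ already treated
separately. We can now answer the question of the introduction.

\begin{theorem}\label{opt}
The least order that suffices is $3$ if $n=4$, and $n$ if $n\geq5$. The same
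is true in each prescribed indefinite signature that is not Lorentzian. In
Lorentzian signature the least order is $n-1$, for all $n\geq4$.
\end{theorem}

\begin{proof}
If $p$ is Einstein to order $r$ at $x$, then by Lemma \ref{order} and Theorem
\ref{char} the space $\cS_r(x)$ contains a sub-metric of the corresponding
signature. So the stated orders suffice, by Theorem \ref{main}. No lower
order does, by Proposition \ref{ex}: take $\rho=2$ if $n=4$ or the signature
is Lorentzian, and $\rho=1$ otherwise.
\end{proof}

\subsection{The form of the criterion}

Corollary \ref{inv} includes a non-vanishing condition, and it omits a closed
nowhere dense set. Neither feature can be removed by using invariants of
higher order.

\begin{proposition}
In every dimension $n\geq4$ there exist
\begin{enumerate}
\item a projective structure that is nowhere locally Einstein, but is a
$C^\infty_{\rm loc}$ limit of Einstein structures;
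\item a smooth projective structure that is Einstein to every order at every
point, but is not Einstein near any point of a certain hypersurface.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the linear data above with $\rho=2$. For functions $\chi_1,\chi_2$ of
$t$, repeat the construction with
\[
\beta=v+\tfrac12\chi_1\langle Qy,y\rangle u,\qquad
A=\chi_1\,u\otimes(Qy)^\flat-\chi_2\,Qy\otimes u^\flat .
\]
The connection is again torsion-free and Ricci-flat, and
$\chi_1u\otimes w^\flat-\chi_2w\otimes u^\flat$ is a value of its curvature.
If $\chi_1=c\chi_2$ for a constant $c>0$, it preserves the metric obtained by
multiplying the inner product by $c$ on $\Pi'$. On the other hand, by
\nn{act}, no sub-metric is annihilated by $u\otimes w^\flat$ or by
$w\otimes u^\flat$.

For (1) take $(\chi_1,\chi_2)=(c,1)$ and let $c\to0$. For (2) take
$\chi_2=e^{-1/t^2}$, with $\chi_1=\chi_2$ for $t\leq0$ and $\chi_1=2\chi_2$
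for $t\geq0$. This structure is Einstein on each side of $t=0$, and flat to
infinite order along $t=0$. By continuity, a parallel sub-metric near a point
with $t=0$ would be annihilated there by both
$u\otimes w^\flat-w\otimes u^\flat$ and $2u\otimes w^\flat-w\otimes u^\flat$,
and so by $u\otimes w^\flat$.
\end{proof}

\section{Definite signature}\label{defS}

In definite signature the tractor curvature satisfies an elliptic system, and
this halves the order.

\begin{theorem}\label{def}
For definite metrics and sub-metrics, the conclusion of Theorem \ref{main}
holds with $r=\lfloor n/2\rfloor+2$. For $n\geq8$, the least order that
suffices in definite signature lies between $\lfloor n/2\rfloor-1$ and
$\lfloor n/2\rfloor+2$.
\end{theorem}

\begin{proof}[Proof of the upper bound]
Let $h$ be a field of definite sub-metrics in $K_{m-1}$, with $m\geq2$ and
$T\neq0$ at some point. By the proof of Theorem \ref{main} it is enough to
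show that $m\leq n/2$.

We first check that $A_b:=g^{ea}\na_e\Omega_{ab}$ vanishes. Since $h\in K_1$
and $C=0$, each $\na_eW_{ab}$ is $g$-skew, so $\na_eW$ has pair symmetry. The
$\End TM$ component of $A_b$ is therefore a multiple of the Cotton tensor,
which is zero. Also $A_bX=0$, by \nn{dX}. The remaining component vanishes
because $A_b\cdot h=0$.

Suppose that the rank in \nn{drop} is one for some $1\leq i\leq m-1$. By
symmetry, $t=\theta^m\otimes\psi$ for a non-zero covector $\theta$ and 2-form
$\psi$. Since $T=\pm\na\Omega\cdot\na^{m-1}h$, the Bianchi identity gives
$\theta\wedge\psi=0$, and $A_b=0$ gives $\theta^a\psi_{ab}=0$. Together these
imply $|\theta|^2\psi=0$, which is impossible. So each of these ranks is at
least two. As $\rho\geq2$ by Lemma \ref{basic}, \nn{d0} and \nn{drop} give
$n-1\geq2(m-1)+1$.
\end{proof}

For the lower bound we replace the real chain of Section \ref{optS} by a
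complex one. It is governed by an affine Toda system, as for cyclic Higgs
bundles \cite{Bar}, though with different signs.

\begin{proof}[Proof of the lower bound]
Put $l=\lfloor n/2\rfloor-2\geq2$. We construct a structure that is Einstein
to order $l$ everywhere, but nowhere locally Einstein.

\smallskip\noindent{\em The connections.}
Let $z=x^1+ix^2$ range over a strip $\Sigma$. Take real functions
$a_0,\dots,a_{l+1}$, $b_0,\dots,b_l$ and $\varphi$ of $x^1$, with
$a_0,\dots,a_l>0$, solving
\[
a_j'=(b_j-b_{j-1})a_j,\qquad
b_j'=2\varepsilon_{j+1}a_{j+1}^2-2\varepsilon_ja_j^2,\qquad
\varphi''=-2a_0^2 .
\]
Here $b_{-1}=-b_0$, $b_{l+1}=-b_l$, $\varepsilon_0=\varepsilon_{l+1}=-1$, and
the other $\varepsilon_j$ equal $1$. On the trivial Euclidean bundle
$E=E_0\oplus\dots\oplus E_l$ over $\Sigma$, with each $E_j=\mathbb C$, define
\[
(Dy)_j=dy_j+ib_jy_j\,dx^2+a_jy_{j-1}\,dz-a_{j+1}y_{j+1}\,d\bar z,
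\]
where $y_{-1}=\bar y_0$ and $y_{l+1}=\bar y_l$. The equations for $a_j$ and
$b_j$ say that $D$ is flat. Write $D=D'+\Phi$, where
$\Phi y=a_0\bar y_0\,dz\in E_0$; this is symmetric and trace-free.

Let $M$ be the total space of $E$, multiplied by a flat line if $n$ is odd.
Use $D$ to split the tangent bundle of the total space as $T\Sigma\oplus E$.
Let $g$ be the sum of $g_\Sigma=e^{2\varphi}|dz|^2$ and the fibre metric. For
vector fields $\xi,\eta$ on $\Sigma$ and sections $v,w$ of $E$, set
\[
\na_\xi\eta=\na^\Sigma_\xi\eta,\quad \na_\xi v=D'_\xi v,\quad
\na_v\xi=-\Phi_\xi v,\quad \na_vw=\langle\Phi v,w\rangle^\sharp\in T\Sigma .
\]
This is torsion-free, since $D$ is flat and $[\xi,v]=D_\xi v$. For
$h=g^{-1}$, the derivative $\na h$ has values in $S^2E_l$ and vanishes
exactly where $a_{l+1}$ does.

If $a_{l+1}\equiv0$, then $\na$ is the Levi-Civita connection of $g$. Its
Ricci tensor is block diagonal, with blocks
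$\Ric^\Sigma-\tr(\Phi\otimes\Phi)$ and $\operatorname{div}\Phi$. The first
vanishes by the equation for $\varphi$. Flatness of $D$ gives $d^{D'}\Phi=0$.
As $*\Phi=-i\Phi$ and $D'$ is complex linear, the second vanishes too. So $g$
is Ricci-flat. Our example is any solution with $a_{l+1}>0$.

\smallskip\noindent{\em The jets.}
Put $F_j=T\Sigma\oplus E_0\oplus\dots\oplus E_j$. Say that a tensor has class
$j$ if it takes values in a tensor power of $F_j$ and its components are
universal functions of $\varphi$, $\varphi'$ and the $a_i,b_i$ with
$i\leq j$. The tensor $\Phi$ has class $0$, and covariant differentiation
takes class $j<l$ to class $j+1$. The curvature of $D'$ is
$-d^{D'}\Phi-\Phi\wedge\Phi$, so $R$ has class $1$. Hence
$R,\dots,\na^{l-1}R$ do not involve $a_{l+1}$. At any point they agree with
those of the Ricci-flat solution that has the same initial data there, except
that $a_{l+1}=0$. So the example is Ricci-flat, and Einstein to order $l$
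everywhere.

\smallskip\noindent{\em Non-existence.}
For independent $\xi,\eta$, the endomorphism $R(\xi,\eta)$ acts invertibly on
$T\Sigma$, and as the invertible map $-[\Phi_\xi,\Phi_\eta]$ on $E_0$. For
$v\in E_0$, the $E_1$ component of $R(\xi,v)\eta$ is
$-a_0a_1\,dz(\xi)\,dz(\eta)\,\bar v$. So the images of the curvature
endomorphisms span the six-dimensional space $F_1$. They act irreducibly on
it. Indeed, by the Bianchi identity an invariant orthogonal splitting would
decompose $R$ into two non-zero Ricci-flat curvature tensors, and each of
these needs four dimensions. Hence $K_0=\R h\oplus S^2\cN$, where
$\cN=F_1^\perp\oplus\R X$.

Let $\lambda h+k$ be a local parallel section, with $k\in S^2\cN$. Projecting
its derivative to $S^2(\cT/\cN)$ shows that $d\lambda=0$. So
$\na k=-\lambda\na h$ has values in $S^2E_l$. If $k$ lies in $S^2\mathcal M$
for a subbundle $\mathcal M\supset E_l$, it follows that every section
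$k\phi$ has all its first covariant derivatives in $\mathcal M$. For
$\mathcal M=\cN$, differentiating along $E_0$ and then along $T\Sigma$ forces
$k\phi\in F_2^\perp$. For $\mathcal M=F_j^\perp$ with $2\leq j<l$,
differentiating along $T\Sigma$ forces $k\phi\in F_{j+1}^\perp$, since
$a_{j+1}\neq0$. Thus $k\in S^2F_l^\perp$. As $F_l^\perp$ is zero or a
parallel line, we get $\lambda\na h=0$, and so $\lambda=0$. The section is
therefore not a sub-metric, and Theorem \ref{char} completes the proof.
\end{proof}

\end{document}
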